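# The zeroth Novikov–Shubin number of an open manifold is a conformal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guido and Isola defined Novikov–Shubin numbers $\alpha_p$ for amenable open manifolds of bounded geometry. They stated that, under an isoperimetric inequality, $\alpha_0$ equals the asymptotic box dimension $d_\infty$. We show that this equality fails, even in positive curvature. We replace it by a metric formula for $\alpha_0$ that needs no isoperimetric hypothesis. The formula comes from a two-sided estimate for the whole spectral density near zero, with an optimal logarithmic factor. We also give a corrected box-dimension theorem and show that $\alpha_0$ is an integer when $\mathrm{Ric}\ge0$. Finally, we extend the invariance of all the $\alpha_p$ from diffeomorphisms to bounded homotopy equivalences and to rough isometries of uniformly acyclic manifolds.

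## 1. Introduction

### Setting

Throughout, $(M,g)$ is a connected, complete, noncompact $n$-manifold of bounded geometry: the injectivity radius is positive, and the curvature tensor is bounded with all its covariant derivatives. We write $|A|$ for volume, $V(x,r)=|B(x,r)|$, and $p_t$ for the heat kernel on functions.

As in [R, GI1], $M$ has a *regular exhaustion* by compact sets $K_j$. This means that, for each $r$, the $r$-neighbourhood of $\partial K_j$ has volume $o(|K_j|)$. Fix a generalized limit $\operatorname{Lim}$. For a bounded function $u$ and a uniformly separated set $Z$, put
$$m(u)=\operatorname{Lim}\frac1{|K_j|}\int_{K_j}u,\qquad \operatorname{dens}Z=\operatorname{Lim}\frac{\#(Z\cap K_j)}{|K_j|}.$$

The spectral measure of the Laplacian on $p$-forms is defined by
$$\int\chi\,dN_p=m\big(x\mapsto\operatorname{tr}\chi(\Delta_p)(x,x)\big),\qquad\chi\in C_c[0,\infty).$$
This is the measure given by the Guido–Isola trace [GI1, §1.5]. Let $N_p^0(\lambda)$ be the mass of $(0,\lambda]$. Then
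$$\alpha_p=2\limsup_{\lambda\to0}\frac{\log N_p^0(\lambda)}{\log\lambda}\in[0,\infty],$$
and $\underline\alpha_p$ is defined with $\liminf$.

In degree zero there is no atom at $0$, because $p_t(x,x)\le Ct^{-1/2}$ for $t\ge1$ (see [GI1, §2.1]). We write $N=N_0^0$ and
$$\mu(s)=\sup\{\lambda^{-1/2}:N(\lambda)>s\}\in(0,\infty).$$
This is the generalized eigenvalue function of $\Delta_0^{-1/2}$.

### Previous results

Guido and Isola proved that the $\alpha_p$ are invariant under bi-Lipschitz diffeomorphisms with bounded derivatives of all orders [GI1, GI2]. Sauer [S] proved invariance under arbitrary quasi-isometries for a class of amenable *groups* that includes those of type $FP_\infty$.

For coverings, $\alpha_0$ is the growth degree of the deck group, by a theorem of Varopoulos. The final theorem of [GI1], repeated in [GI3], states that, for a regular exhaustion by concentric balls,
$$\alpha_0=d_\infty:=\limsup_{r\to\infty}\frac{\log V(o,r)}{\log r}.\tag{1}$$
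Its hypothesis is Grigor'yan's isoperimetric inequality, which is equivalent to
$$V(x,2r)\le CV(x,r),\qquad p_t(x,x)\asymp 1/V(x,\sqrt t).\tag{G}$$

Without heat kernel hypotheses, the closest results I know are Lee's, for unimodular random graphs. He bounds the almost sure spectral dimension by the least volume growth exponent among $L^2$-normalized conformal metrics [L1]. That inequality can be reversed under a spectral homogeneity assumption, but not in general. His later paper [L2] relates the almost sure spectral dimension to growth exponents of Hilbert space embeddings and of changes of metric. These results concern almost sure exponents. The number $\alpha_0$ is an averaged exponent, and it can be governed by a vanishing fraction of the space.

### New results

A *weight* is a smooth function $\rho$ with $0<\inf\rho\le\sup\rho<\infty$. Let $d_\rho$ be the distance of the metric $\rho^2g$. Volumes and means always refer to $g$. A *net* is a set that is $\varepsilon$-separated and $b$-dense for some $\varepsilon,b>0$. Define
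$$R(s)^2=\sup_{\rho}\ \inf_{\substack{Z\text{ a net}\\ \operatorname{dens}Z\le s}}\ \frac{m\big(d_\rho(\cdot,Z)^2\big)}{m(\rho^2)}.$$

Thus $R(s)$ is the mean-square covering radius achievable with centres of density $s$, in the least favourable normalized conformal metric. Passing from the covering radius to its mean square turns box dimension into quantization dimension [GL]. The definition of $R$ uses only lengths and volumes.

**Theorem A.** For every $M$ and every regular exhaustion there is $C$ such that, for $0<s\le1/2$,
$$\frac1{\sqrt6}\,\mu(2s)\ \le\ R(s)\ \le\ C\log(1/s)\,\mu(s/288).$$
Consequently
$$\alpha_0=\limsup_{s\to0}\frac{\log(1/s)}{\log R(s)},\qquad \underline\alpha_0=\liminf_{s\to0}\frac{\log(1/s)}{\log R(s)}.$$
The factor $\log(1/s)$ cannot be replaced by $o(\log(1/s))$.

Next we give a condition under which no conformal change is needed. Let $n_r(K)$ be the least number of open $r$-balls covering $K$. Put
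$$\nu(r)=\operatorname{Lim}\frac{n_r(K_j)}{|K_j|},\qquad D=\limsup_{r\to\infty}\frac{\log(1/\nu(r))}{\log r}.$$
We call $D$ the *mean box dimension*. It is the analogue of the unimodular Minkowski dimension of [BHK].

**Theorem B.**

1. Always $\alpha_0\le D$.
2. If $p_t(x,x)\le t^{o(1)}/V(x,\sqrt t)$ as $t\to\infty$, uniformly in $x$, then $\alpha_0=D$. In particular this holds under (G).
3. If moreover $V(x,r)=r^{o(1)}V(o,r)$ as $r\to\infty$, uniformly in $x$, then $\alpha_0=d_\infty$.

Part 3 applies to coverings with deck group of polynomial growth. Its extra hypothesis cannot be dropped.

**Theorem C.**

1. For every $n\ge2$ and $a\in(1,n)$ there is a positively curved $n$-manifold of bounded geometry that satisfies (G), has $d_\infty=a$, and has $\alpha_0=n$ for every regular exhaustion. So (G) does not imply (1).
2. If $\mathrm{Ric}\ge0$, then $N(\lambda)\sim c\lambda^{k/2}$ as $\lambda\to0$, for some $c>0$ and some integer $1\le k\le n$. Hence $\alpha_0=D=k$.

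For the last theorem we need two definitions.

- $M$ is *uniformly $p$-acyclic* if for every $r$ there is $r'\ge r$ such that $\tilde H_q(B(x,r);\mathbb R)\to\tilde H_q(B(x,r');\mathbb R)$ vanishes for all $x$ and all $q\le p$. For $p=0$ this always holds.
- A *bounded homotopy equivalence* is a smooth homotopy equivalence for which the map, a homotopy inverse and the two homotopies have bounded derivatives of all orders.

**Theorem D.** Let $f:M\to M'$ be a rough isometry between open manifolds of bounded geometry, possibly of different dimensions. Choose $b\ge1$ such that $f(M)$ is $b$-dense. The closed $b$-neighbourhoods $K'_j$ of $f(K_j)$ form a regular exhaustion of $M'$. Suppose that either

- (a) $M$ and $M'$ are uniformly $p$-acyclic, or
- (b) $f$ is a bounded homotopy equivalence.

Then, for some $C$ and all small $\lambda$,
$$C^{-1}N_p^0(M;\lambda/C)\le N_p^0(M';\lambda)\le C\,N_p^0(M;C\lambda).$$
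In particular $\alpha_p$ and $\underline\alpha_p$ are the same for $M$ and $M'$.

Case (b) contains the invariance theorem of [GI1, GI2]. Case (a) is a version of Sauer's theorem without a group action. It shows that $\alpha_0$ is invariant under all rough isometries. Amenability is used throughout, and I do not address Gromov's question on quasi-isometry invariance for nonamenable groups (see [S]).

**Sources of the methods.** The use of $L^2$-normalized metrics to bound eigenvalues comes from [KLPT, L1]. The lower bound in Theorem A uses a spectral embedding, as in [LO]. The upper bound uses a variant of the facility location radii of Mettu and Plaxton [MP]. Theorem D adapts the argument of Gromov and Shubin [GS] to a trace that is not normal.

## 2. Means of kernels

Bounded geometry gives the following volume facts. The function $v(r)=\inf_xV(x,r)$ is positive and tends to $\infty$ with $r$. Also $V(x,r)\le Ce^{Cr}$, and $V(x,r)\to0$ uniformly as $r\to0$.

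The mean $m$ extends to measures that give uniformly bounded mass to unit balls.

**Mass transport.** Let $\pi$ be a positive measure on $M\times M$, supported within bounded distance of the diagonal, whose marginals are such measures. Then the two marginals have the same mean. Indeed, $\pi(K_j\times M)-\pi(M\times K_j)$ involves only points near $\partial K_j$, so it is $o(|K_j|)$.

For an operator $A$ with a kernel, acting on functions or forms, put
$$\operatorname{row}_A(x)=\int|A(x,y)|^2dy,\qquad\operatorname{col}_A(y)=\int|A(x,y)|^2dx,$$
using Hilbert–Schmidt norms on the fibres. For bounded $B$,
$$\operatorname{row}_{AB}\le\|B\|^2\operatorname{row}_A,\qquad\operatorname{col}_{BA}\le\|B\|^2\operatorname{col}_A.\tag{2}$$

Consider the norm $\|A\|+\|\operatorname{row}_A\|_\infty^{1/2}+\|\operatorname{col}_A\|_\infty^{1/2}$. Call $A$ *regular* if it is a limit, in this norm, of finite propagation operators for which the norm is finite. Mass transport gives
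$$m(\operatorname{row}_A)=m(\operatorname{col}_A)\quad\text{for regular }A.\tag{3}$$
By (2), if $A,A'$ are regular and $T$ is bounded with finite propagation, then $A'TA$ is regular.

For $\chi\in C_c[0,\infty)$, the operators $\chi(\Delta)$, $d\chi(\Delta)$ and $d^*d\chi(\Delta)$ are regular. To see this, note that uniform Sobolev estimates bound their norms by $C\sup_\lambda(1+\lambda)^k|\chi(\lambda)|$ for a fixed large $k$. In this weighted norm, $\chi$ is a limit of functions $\psi(\sqrt\lambda)$ with $\psi$ even and $\hat\psi\in C_c^\infty$. The operators $\psi(\sqrt\Delta)$ have finite propagation [CGT]. The same Sobolev estimate gives
$$\theta(t):=m(p_t(x,x))=\int e^{-t\lambda}\,dN(\lambda).$$

**Lemma 1.** Let $F(x,y)$ be a bounded real kernel of finite propagation that is Lipschitz in $x$, uniformly in $y$. Put
$$\mathcal E(F)=m\Big(x\mapsto\int|\nabla_xF(x,y)|^2dy\Big).$$
Then, for every $\lambda>0$,
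$$m(\operatorname{row}_F)\le\|F\|^2N(\lambda)+\mathcal E(F)/\lambda.$$

*Proof.* Take $\lambda'>\lambda$ and a continuous $\chi$ with $1_{[0,\lambda]}\le\chi\le1_{[0,\lambda']}$. Since $1\le\chi(t)^2+t/\lambda$, the spectral theorem applied to $F(\cdot,y)$ gives
$$\operatorname{col}_F(y)\le\operatorname{col}_{\chi(\Delta)F}(y)+\lambda^{-1}\int|\nabla_xF(x,y)|^2dx.$$
Take means, and pass from columns to rows by (3) and mass transport. By (2),
$$m(\operatorname{row}_{\chi(\Delta)F})\le\|F\|^2\int\chi^2dN\le\|F\|^2N(\lambda').$$
Now let $\lambda'\downarrow\lambda$. ∎

## 3. Proof of Theorem A

### The lower bound

Suppose $N(\lambda)>2s$. We show that $R(s)^2\ge1/(6\lambda)$.

Choose a continuous $\chi$ with $1_{[0,\lambda]}\le\chi\le1_{[0,2\lambda]}$, and let $A=\chi(\Delta_0)$. The map $\Phi(x)=A(x,\cdot)$ from $M$ to $L^2(M)$ is smooth, with bounded derivatives. Put
$$a=m(\|\Phi\|^2)=\int\chi^2dN>2s.$$
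Applying (3) to $dA$ gives
$$m(|d\Phi|^2)=\int t\chi(t)^2\,dN(t)\le2\lambda a.$$
So $\rho=(|d\Phi|^2+\lambda a)^{1/2}$ is a weight with
$$m(\rho^2)\le3\lambda a,\qquad\|\Phi(x)-\Phi(y)\|\le d_\rho(x,y).$$

Let $Z$ be a net of density at most $s$. Let $Z_j$ consist of the points of $Z$ that are $d_\rho$-nearest to some point of $K_j$. These lie within bounded distance of $K_j$, so $\#Z_j\le\#(Z\cap K_j)+o(|K_j|)$.

Let $\Pi_j$ be the orthogonal projection onto the span of $\Phi(Z_j)$. Every unit vector $e$ satisfies
$$\int_M|\langle\Phi(x),e\rangle|^2dx=\|Ae\|^2\le1.$$
Hence $\int_M\|\Pi_j\Phi\|^2\le\#Z_j$. For $x\in K_j$ we also have $\|(1-\Pi_j)\Phi(x)\|\le d_\rho(x,Z)$. Therefore
$$\int_{K_j}\|\Phi\|^2\le\#Z_j+\int_{K_j}d_\rho(x,Z)^2dx.\tag{4}$$
Taking means gives $m(d_\rho(\cdot,Z)^2)\ge a-s\ge a/2$. Dividing by $m(\rho^2)$ proves the claim.

### The upper bound

Fix a weight with $m(\rho^2)=1$, and put $\sigma=s/36$. Write $B_\rho$ for open $d_\rho$-balls. The constants $C,C_0$ below do not depend on $\rho$ or $s$.

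**Step 1: an adapted scale.** For $\tau>0$, define $r(x)=r_\tau(x)$ by
$$r(x)^2\,|B_\rho(x,r(x))|=\tau.\tag{5}$$
Riemannian spheres have measure zero, so (5) has a unique solution. For fixed $\rho$ and $\tau$, the function $r$ is bounded above and bounded away from zero. The inclusion
$$B_\rho(x,r(x))\subset B_\rho\big(y,\,r(x)+d_\rho(x,y)\big)$$
shows that $r$ is $1$-Lipschitz for $d_\rho$. Thus $|\nabla r|\le\rho$ almost everywhere.

As $\tau$ increases, $r_\tau^2$ increases and $r_\tau^2/\tau=1/|B_\rho(x,r_\tau(x))|$ decreases. So $m(r_\tau^2)/\tau$ is continuous in $\tau$. By the volume facts of §2, it tends to $\infty$ as $\tau\to0$ and to $0$ as $\tau\to\infty$. Fix $\tau$ such that
$$a:=m(r^2)=\sigma\tau.$$

**Step 2: a net with $\operatorname{dens}Z\le s$ and $d_\rho(\cdot,Z)\le6r$.** Only finitely many of the sets $\{2^i\le r<2^{i+1}\}$ are nonempty. Go through them in increasing order of $i$. In each, choose a maximal family of centres $z$ such that all the balls $B_\rho(z,2r(z))$ chosen so far are disjoint.

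The centres form a net $Z$. By maximality, every $x$ has a centre $z'$ with
$$r(z')\le2r(x),\qquad d_\rho(x,z')<2r(x)+2r(z')\le6r(x).\tag{6}$$

If $z\in Z$ and $x\in B_\rho(z,r(z))$, then $r(x)>r(z)/6$. Otherwise the centre $z'$ in (6) would satisfy $r(z')<r(z)$ and $d_\rho(z,z')<2r(z)$, contradicting disjointness. So (5) gives
$$\tau\le36\int_{B_\rho(z,r(z))}r^2\qquad(z\in Z).$$
These balls are disjoint, so $\tau\operatorname{dens}Z\le36a=s\tau$. We have shown
$$\operatorname{dens}Z\le s,\qquad m(d_\rho(\cdot,Z)^2)\le36a.\tag{7}$$
It remains to bound $a$.

**Step 3: a test kernel.** Fix $r_0>0$ below the injectivity radius. Put $v=v(r_0)$ and
$$L=2\log\Big(2+\sqrt{8/(\sigma v)}\Big).$$
Then $1\le L\le C\log(1/s)$. Define $w_x,F_x\in L^2(M)$ by
$$w_x(y)=r(x)\Big(e^{L(1-4d_\rho(x,y)/r(x))}-1\Big)_+,\qquad F_x=\frac{r(x)\,w_x}{\max(\|w_x\|,\sqrt\tau)}.$$
The kernel $F(x,y)=F_x(y)$ satisfies the hypotheses of Lemma 1. Moreover $\|F_x\|\le r(x)$, and $F_x$ vanishes outside $B_\rho(x,r(x)/4)$. We estimate the three quantities in Lemma 1.

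*Energy.* Where $d_\rho(x,y)<r(x)/4$, the $x$-gradient of the exponent has length at most $5L\rho(x)/r(x)$. So on that set
$$|\nabla_xw_x(y)|\le6L\rho(x)\Big(\frac{w_x(y)}{r(x)}+1\Big).$$
Taking $L^2$-norms in $y$ and using (5),
$$\|\nabla_xw_x\|\le\frac{6L\rho(x)}{r(x)}\big(\|w_x\|+\sqrt\tau\big).$$
The map $w\mapsto w/\max(\|w\|,\sqrt\tau)$ has pointwise Lipschitz constant at most $1/\max(\|w\|,\sqrt\tau)$. Hence $\|\nabla_xF_x\|\le\rho+12L\rho\le13L\rho$ almost everywhere, and
$$\mathcal E(F)\le169L^2.\tag{8}$$

*Operator norm.* The kernel of $FF^*$ is $\langle F_x,F_{x'}\rangle$. If it is nonzero, then
$$d_\rho(x,x')<\frac{r(x)+r(x')}4\le\frac{r(x)}2+\frac{d_\rho(x,x')}4.$$
So $d_\rho(x,x')<r(x)$ and $r(x')\le2r(x)$. By (5),
$$\int|\langle F_x,F_{x'}\rangle|\,dx'\le2r(x)^2|B_\rho(x,r(x))|=2\tau.$$
Schur's test gives
$$\|F\|^2\le2\tau.\tag{9}$$

*Mass.* Put
$$h(x)=\frac{128}v\int_{B(x,r_0)}d_\rho(x,y)^2dy.$$
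We claim that
$$r(x)^2\le\|F_x\|^2+a/4+h(x).\tag{10}$$
There are three cases.

- If $r(x)^2<a/4$, there is nothing to prove.
- If $|B_\rho(x,r(x)/8)|<v/2$, then a part of $B(x,r_0)$ of volume at least $v/2$ lies at $d_\rho$-distance at least $r(x)/8$ from $x$. Hence $r(x)^2\le h(x)$.
- Otherwise, use $w_x\ge r(x)(e^{L/2}-1)$ on $B_\rho(x,r(x)/8)$. This gives $\|w_x\|^2\ge\frac a4\cdot\frac8{\sigma v}\cdot\frac v2=\tau$, so $\|F_x\|=r(x)$.

To bound $h$, estimate $d_\rho$ along $g$-geodesics $\gamma_\xi$ and use polar coordinates:
$$h(x)\le C\int_{S_xM}\int_0^{r_0}\rho(\gamma_\xi(t))^2\,dt\,d\xi.$$
The geodesic flow preserves Liouville measure. So $\int_{K_j}h$ is at most a constant times the integral of $\rho^2$ over the $r_0$-neighbourhood of $K_j$. Hence $m(h)\le C_0$, and (10) gives
$$m(\operatorname{row}_F)\ge3a/4-C_0.\tag{11}$$

**Step 4: conclusion.** Let $\lambda<\mu(s/288)^{-2}$, so that $N(\lambda)\le s/288=\sigma/8$. Lemma 1, with (8), (9) and (11), gives
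$$\frac{3a}4-C_0\le\frac{2\tau\sigma}8+\frac{169L^2}\lambda=\frac a4+\frac{169L^2}\lambda.$$
Letting $\lambda$ increase to $\mu(s/288)^{-2}$, we get
$$a\le2C_0+338L^2\mu(s/288)^2.$$
Since $\mu(s/288)\ge\mu(1)>0$, the term $2C_0$ can be absorbed. Together with (7), this proves the upper bound.

### The exponents

Take $\rho=1$. The $r$-balls around a net of density at most $s$ cover a set of mean at most $sCe^{Cr}$. Therefore
$$R(s)\ge c\log(1/s)\quad\text{for small }s.\tag{12}$$
In particular $\log R(s)>0$ for small $s$.

By the two bounds, $\log R(s)/\log(1/s)$ and $\log\mu(s)/\log(1/s)$ have the same lower limit and the same upper limit. For $\beta>0$ and $s=\lambda^{\beta/2}$, the definition of $\mu$ and right continuity of $N$ give
$$N(\lambda)>\lambda^{\beta/2}\ \Longrightarrow\ \mu(s)\ge s^{-1/\beta}\ \Longrightarrow\ N(\lambda)\ge\lambda^{\beta/2}.$$
So these lower and upper limits are $1/\alpha_0$ and $1/\underline\alpha_0$ respectively.

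### Optimality of the logarithm

Take cubic expander graphs with sizes tending to infinity. Glue copies of a fixed pair of pants along each graph, and join the resulting surfaces in a chain by necks of fixed shape. This gives a surface $M=M_1\cup M_2\cup\cdots$ of bounded geometry, with regular exhaustion $K_j=M_1\cup\dots\cup M_j$.

The Poincaré inequalities on adjacent pairs of pants, combined with the spectral gap of the graphs, give a uniform lower bound $\lambda_*>0$ for the first nonzero Neumann eigenvalue of $M_i$.

Repeat the proof of (4), projecting instead onto the span of the $j$ averages of $\Phi$ over $M_1,\dots,M_j$. Since $j=o(|K_j|)$, we obtain
$$m(\|\Phi\|^2)\le\frac{m(|d\Phi|^2)}{\lambda_*}\le\frac{2\lambda}{\lambda_*}\,m(\|\Phi\|^2).$$
Thus $N(\lambda)=0$ for $\lambda<\lambda_*/2$, and $\mu$ is bounded. By (12), the logarithm is needed. ∎

## 4. Proof of Theorem B

Let $Z$ be a maximal $2r$-separated set and $q=\operatorname{dens}Z$. The balls $B(z,2r)$, $z\in Z$, cover $M$, and an open $r$-ball contains at most one point of $Z$. Hence
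$$\frac1{\sup_xV(x,2r)}\le\nu(2r)\le q\le\min\Big(\nu(r),\frac1{v(r)}\Big).\tag{13}$$

**Part 1.** Let $r\ge2$. The balls $B(z,r)$ are disjoint, so $Z'=\{z\in Z:V(z,r)\le2/q\}$ has density at least $q/2$.

Define $L$ by $e^{L/2}-1=\sqrt{2/(q\,v(1))}$. For $z\in Z'$ put
$$u_z=\big(e^{L(1-\operatorname{dist}(z,\cdot)/r)}-1\big)_+.$$
Integrating over $B(z,1)$ gives $\|u_z\|^2\ge2/q\ge V(z,r)$. Therefore
$$\|\nabla u_z\|\le\frac Lr\big(\|u_z\|+V(z,r)^{1/2}\big)\le\frac{2L}r\|u_z\|.$$

The kernel $F(x,y)=\sum_{z\in Z'}u_z(x)u_z(y)/\|u_z\|^2$ defines an orthogonal projection. It satisfies $m(\operatorname{row}_F)=\operatorname{dens}Z'$ and $\mathcal E(F)\le4L^2r^{-2}\operatorname{dens}Z'$. By Lemma 1,
$$N(8L^2/r^2)\ge q/4\ge\nu(2r)/4.$$
If $\beta>D$, then $\nu(2r)\ge r^{-\beta}$ for all large $r$, and so $L=O(\log r)$. Thus $N(Cr^{-2}\log^2r)\ge r^{-\beta}/4$ for all large $r$, which gives $\alpha_0\le\beta$.

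**Part 2.** If $x\in B(z,2r)$, then $V(x,4r)\ge V(z,2r)$. Hence
$$\frac1{V(x,4r)}\le\sum_{z\in Z}\frac{1_{B(z,2r)}(x)}{V(z,2r)}.$$
Mass transport and (13) give $m(1/V(\cdot,4r))\le\nu(r)$. So the hypothesis implies
$$N(1/t)\le e\,\theta(t)\le t^{o(1)}\nu(\sqrt t/4).$$
This gives $\alpha_0\ge D$.

**Part 3.** By (13), the hypothesis places $1/\nu(2r)$ between $r^{o(1)}V(o,r)$ and $r^{o(1)}V(o,2r)$. Hence $D=d_\infty$. ∎

## 5. Proof of Theorem C

### The counterexample

Put $\beta=(a-1)/(n-1)\in(0,1)$. Give $\mathbb R^n$ the smooth complete metric
$$dr^2+\varphi(r)^2g_{S^{n-1}},\qquad\varphi(r)=r(1+r^2)^{(\beta-1)/2}.$$
For $r>0$,
$$\varphi'=(1+\beta r^2)(1+r^2)^{(\beta-3)/2}>0,\qquad\varphi''=(\beta-1)\,r\,(3+\beta r^2)(1+r^2)^{(\beta-5)/2}<0.$$
So the curvatures $-\varphi''/\varphi$ and $(1-\varphi'^2)/\varphi^2$ are positive. The Bishop–Gromov inequality and the Li–Yau estimates [LY] give (G).

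With $o$ the origin, $V(o,r)\sim cr^{1+\beta(n-1)}=cr^a$. Thus $d_\infty=a$, and any exhaustion by balls centred at $o$ is regular.

At infinity, $\varphi\to\infty$ and $\varphi^{(i)}/\varphi\to0$ for every $i\ge1$. So $(M,x)$ converges smoothly to Euclidean space as $x\to\infty$. It follows that $M$ has bounded geometry, and that $p_t(x,x)\to(4\pi t)^{-n/2}$ for each fixed $t$. The mean $m$ ignores compact sets. Hence $\theta(t)=(4\pi t)^{-n/2}$, so $N$ is the Euclidean spectral density and $\alpha_0=n$. ∎

The proofs of (1) in [GI1, GI3] use $V(x,\sqrt t)\asymp V(o,\sqrt t)$ for all $x\in B(o,r)$. Condition (G) gives this only when $\operatorname{dist}(o,x)\lesssim\sqrt t$, whereas the trace lets $r\to\infty$ with $t$ fixed.

### Nonnegative Ricci curvature

Let $\Omega$ be the closure of $\{(M,x):x\in M\}$ in the pointed smooth topology. It is compact and metrizable, by Cheeger–Gromov compactness. The mean $m$ defines a Borel probability measure $\mathbb P$ on $\Omega$. Mass transport gives
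$$\mathbb E\int_XF(X,x,y)\,dy=\mathbb E\int_XF(X,y,x)\,dy\tag{14}$$
for continuous compactly supported $F$ on the space of doubly pointed manifolds. Both sides define Radon measures, so (14) holds for all Borel $F\ge0$. The heat kernel is continuous on $\Omega$, so $\theta(t)=\mathbb E\,p_t^X(x,x)$.

By the Cheeger–Gromoll theorem, each $X\in\Omega$ splits canonically as $\mathbb R^\ell\times Y$, where $Y$ contains no line. The integer $\ell$ is upper semicontinuous, and the splitting varies continuously on each level set of $\ell$. So the events and functions below are Borel.

*Claim: $Y$ is almost surely compact.* This is the analogue of a theorem of Adams and Freire on foliations [AF]. Here is a direct proof.

Let $E$ be the event that $Y$ is noncompact. Let $E_L\subset E$ be the event that the $Y$-coordinate of the base point is the midpoint of a minimizing segment of length $2L$ in $Y$. Since $Y$ has no line, $E_L\downarrow\emptyset$ as $L\to\infty$.

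On $E$, let each point $x=(x_1,x_2)$ spread unit mass uniformly over $B(x_1,1)\times B_Y(x_2,r)$. By volume doubling in $Y$, each point receives mass at most $2^n$.

Consider the midpoints of minimizing segments from $x_2$ to the annulus $B_Y(x_2,r)\setminus B_Y(x_2,2L)$. By Bishop's Jacobian comparison, they fill at least $2^{-n}$ times the volume of the annulus. Since $Y$ has infinite volume, the mass that $x$ sends to points in $E_L$ has lower limit at least $2^{-n}$ as $r\to\infty$.

By (14) and Fatou's lemma, $2^{-n}\mathbb P(E)\le2^n\mathbb P(E_L)$. Letting $L\to\infty$ proves the claim.

Let $k$ be the least value of $\ell$ that has positive probability. Every $X$ is noncompact, so $k\ge1$. We have $p_t^X=(4\pi t)^{-\ell/2}p_t^Y$ on the diagonal. For $t\ge1$, the factor $p_t^Y$ is uniformly bounded, and it decreases to $1/|Y|$. Dominated convergence gives
$$(4\pi t)^{k/2}\theta(t)\longrightarrow\mathbb E\big[1_{\{\ell=k\}}/|Y|\big]\in(0,\infty).$$
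Karamata's Tauberian theorem yields $N(\lambda)\sim c\lambda^{k/2}$. Finally, $D=\alpha_0$ by [LY] and Theorem B. ∎

## 6. Proof of Theorem D

### The exhaustion

A rough isometry between manifolds of bounded geometry changes the volume of the unit neighbourhood of any set by a bounded factor, as one sees by counting net points. Hence $|K'_j|\asymp|K_j|$.

A point near $\partial K_j'$ is within bounded distance of both $f(K_j)$ and $f(M\setminus K_j)$. It is therefore within bounded distance of $f(\partial K_j)$. So $(K_j')$ is regular.

The mass transport argument also applies to measures on $M\times M'$ supported near the graph of $f$. The means of the two marginals now agree up to a fixed factor. Thus (3) holds up to that factor for regular operators from $M$ to $M'$, with propagation measured along $f$.

### A comparison lemma

For $\chi\in C_c(0,\infty)$, the operator $\chi(d^*d)$ on $p$-forms is regular, by §2. Its mean trace defines a measure $G_p$ on $(0,\infty)$. Write $G_p(\lambda)$ for the mass of $(0,\lambda]$, and put $G_{-1}=0$.

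We have $\chi(\Delta_p)=\chi(d^*d)+\chi(dd^*)$. For $\chi\ge0$, apply (3) to $d\psi(\Delta_{p-1})$ with $\psi(t)^2=\chi(t)/t$. This identifies the mean trace of the second term with $\int\chi\,dG_{p-1}$. Hence
$$N_p^0=G_p+G_{p-1}.\tag{15}$$

**Lemma 2.** Let $T:L^2\Omega^p(M)\to L^2\Omega^p(M')$ and $S:L^2\Omega^p(M')\to L^2\Omega^p(M)$ have norm at most $\kappa$ and preserve the domain of $d$. Suppose that $T$ has finite propagation and that, on these domains,
$$\|dT\xi\|\le\kappa\|d\xi\|,\qquad\|dS\zeta\|\le\kappa\|d\zeta\|,\qquad\operatorname{dist}(ST\xi-\xi,\ker d)\le\kappa\|d\xi\|.$$
Then $G_p(M;\lambda)\le C\,G_p(M';C\lambda)$ for small $\lambda$.

*Proof.* Let $0<\varepsilon<\lambda\le1/(16\kappa^2)$. Put $\eta=\varepsilon/(16\kappa^4)$ and $\Lambda=16\kappa^4\lambda$, assuming as we may that $\kappa\ge1$.

Let $P$ be the spectral projection of $d^*d$ on $M$ for $[\varepsilon,\lambda]$, and let $\xi=P\xi$. Decompose $T\xi=\zeta_0+\zeta_1+\zeta_2$ according to the spectral intervals $[0,\eta]$, $(\eta,\Lambda]$ and $(\Lambda,\infty)$ of $d^*d$ on $M'$. Since $P$ annihilates $\ker d$,
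$$\begin{aligned}
\|\xi-PST\xi\|&\le\kappa\sqrt\lambda\,\|\xi\|\le\|\xi\|/4,\\
\|PS\zeta_0\|&\le\varepsilon^{-1/2}\|dS\zeta_0\|\le\kappa^2\sqrt{\eta/\varepsilon}\,\|\xi\|=\|\xi\|/4,\\
\|PS\zeta_2\|&\le\kappa\Lambda^{-1/2}\|dT\xi\|\le\kappa^2\sqrt{\lambda/\Lambda}\,\|\xi\|=\|\xi\|/4.
\end{aligned}$$
Therefore $\|\xi\|\le4\kappa\|\zeta_1\|$.

Take $\chi,\chi'\in C_c(0,\infty)$ with values in $[0,1]$. Choose $\chi$ supported in $[\varepsilon,\lambda]$, and $\chi'$ supported in $(0,2\Lambda)$ and equal to $1$ on $[\eta,\Lambda]$. Put $A=\chi(d^*d)$ on $M$ and $A'=\chi'(d^*d)$ on $M'$.

The columns of $A$ lie in the range of $P$. So the inequality just proved and (2) give
$$\operatorname{col}_A\le16\kappa^2\operatorname{col}_{A'TA},\qquad\operatorname{row}_{A'TA}\le\kappa^2\operatorname{row}_{A'}.$$
The operator $A'TA$ is regular. Taking means gives $\int\chi^2dG_p(M)\le C\,G_p(M';2\Lambda)$, with $C$ independent of $\varepsilon$, $\lambda$ and $\chi$. Finally let $\varepsilon\to0$ and $\chi\uparrow1_{(0,\lambda)}$. ∎

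The hypotheses of Theorem D pass to degree $p-1$, and Lemma 2 applies equally with $M$ and $M'$ exchanged. By (15), it remains to construct $T$ and $S$.

Choose an even $\psi$ with $\hat\psi\in C_c^\infty$ and $\psi(0)=1$, and put $\Psi=\psi(\sqrt\Delta)$. This operator has finite propagation, commutes with $d$, and fixes constant functions. It maps $L^2$ boundedly into every Sobolev space $H^k$. Primes denote the corresponding objects on $M'$.

### Case (b)

Let $f'$ be the homotopy inverse. The maps $f,f'$ have bounded derivatives, and preimages of unit balls have bounded diameter. By the local Sobolev inequality, their pullbacks are continuous on $H^\infty=\bigcap_kH^k$.

For the same reason, integration along the homotopy gives an operator $Q$, continuous on $H^\infty$, with $f^*f'^*-1=dQ+Qd$. Also $1-\Psi=dB+Bd$, where $B=d^*\Delta^{-1}(1-\Psi)$ is bounded from $H^k$ to $H^{k+1}$.

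Put $T=f'^*\Psi$ and $S=f^*\Psi'$. These are $L^2$-bounded chain maps of finite propagation. They satisfy
$$ST-1=dH+Hd,\qquad H=-f^*B'f'^*\Psi+Q\Psi-B.$$
The operator $H$ is bounded from $L^2$ to $H^1$, so Lemma 2 applies.

### Case (a)

We use two published facts.

- A manifold of bounded geometry has a smooth triangulation with bounded vertex degrees whose simplices are uniformly bi-Lipschitz to standard simplices ([At]; see also [Bo]).
- For such a triangulation $X$, the Whitney map $W$ is a bounded chain map from $\ell^2$ simplicial cochains to the complex $\{\xi\in L^2\Omega^*:d\xi\in L^2\}$, and it induces an isomorphism on unreduced cohomology [GKS].

Give the latter complex the graph norm. The mapping cone of $W$ is an exact complex of Hilbert spaces. Its differentials have closed range, so it is boundedly contractible. Hence there are a bounded chain map $W^-$ and a bounded homotopy $B$ with
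$$1=WW^-+dB+Bd.\tag{16}$$

Let $J$ be $\Psi$ followed by integration over simplices. By Stokes' theorem and the Sobolev inequality, $J$ is a bounded chain map from $L^2$ forms to $\ell^2$ cochains. Both $J$ and $W$ have finite propagation and preserve the constant $1$ in degree zero.

Call a linear map of simplicial chains *controlled* if it has bounded matrix entries and finite propagation. Its transpose is then bounded on $\ell^2$.

By uniform $p$-acyclicity, a reduced $q$-cycle of bounded diameter, with $q\le p$, bounds a chain within bounded distance. If the cycle has bounded coefficients, the chain can be chosen with bounded coefficients, because subcomplexes of bounded diameter have finitely many combinatorial types. Induction over skeleta now has two consequences.

1. There are controlled augmentation-preserving chain maps between $X$ and $X'$, in both directions, in degrees at most $p+1$. To build them, map vertices using $f$ or a rough inverse, and then fill the image of each simplex boundary.
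2. Every controlled augmentation-preserving chain self-map $y$ of $X$, defined in these degrees, satisfies $y-1=\partial h+h\partial$ in degrees at most $p$, with $h$ controlled. To build $h$, let $h\sigma$ fill the cycle $y\sigma-\sigma-h\partial\sigma$.

Let $U:C^*(X)\to C^*(X')$ and $U':C^*(X')\to C^*(X)$ be the transposes of the maps in item 1. Put
$$T=W'UJ,\qquad S=WU'J'.$$
These are bounded, have finite propagation, and commute with $d$ from degree $p$ to degree $p+1$.

We have $STW=WY$, where $Y=U'J'W'UJW$ is the transpose of a controlled augmentation-preserving chain map. By item 2, $Y-1=\delta H+H\delta$ in degree $p$, where $\delta$ is the coboundary and $H$ is bounded. Using (16),
$$(ST-1)\xi\equiv WHW^-d\xi+(ST-1)B\,d\xi\pmod{\ker d}.$$
The graph norm of $d\xi$ equals its $L^2$-norm, so the right side has norm at most $C\|d\xi\|$. Lemma 2 applies. ∎
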